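# A short proof of the energy trichotomy for the exponential Schrödinger equation in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colliander, Ibrahim, Majdoub and Masmoudi proved that $i\partial_tu+\Delta u=u(e^{4\pi|u|^2}-1)$ is globally well-posed in $H^1(\mathbb R^2)$ when the Hamiltonian is at most $1$, and that uniform continuity of the flow fails for larger Hamiltonians. We give a short, self-contained proof of this trichotomy. All nonlinear estimates come from one frequency splitting. The instability follows from the local theory and conservation of energy, without an ODE approximation. The argument also gives instability at Hamiltonians arbitrarily close to $1$, which the original paper left open.

## 1. Introduction

On $\mathbb R^2$, consider
$$
i\partial_tu+\Delta u=\sigma f(u),\qquad f(z)=z\big(e^{4\pi|z|^2}-1\big),\qquad \sigma=\pm1. \tag{1}
$$
Write $\|\cdot\|_p$ for the $L^p(\mathbb R^2)$ norm. The mass is $\|u\|_2^2$. The potential energy $P$ and the Hamiltonian $H$ are defined by
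$$
G(z)=\frac{e^{4\pi|z|^2}-1-4\pi|z|^2}{4\pi},\qquad P(u)=\int G(u)\,dx,\qquad H(u)=\|\nabla u\|_2^2+\sigma P(u).
$$
A *solution* on an interval $I$ is a distributional solution in $C(I;H^1)$. Uniqueness always refers to this whole class.

**Theorem.**

**(A) Local theory.** *Let $\sigma=\pm1$. Every $u_0\in H^1$ has a unique maximal solution, defined on an open interval $(-T_*,T^*)$ containing $0$. It conserves mass and Hamiltonian and belongs to $L^4_{\rm loc}W^{1,4}\subset L^4_{\rm loc}C^{1/2}$. On each compact subinterval of its lifespan, the solution map is Lipschitz near $u_0$.*

*For $a<1$, all data with $\|\nabla u_0\|_2\le a$ and $\|u_0\|_2\le B$ have a common existence time $T=T(a,B)>0$. The solution map is Lipschitz from this set into $C([-T,T];H^1)$.*

**(B) Subcritical and critical data.** *If $\sigma=1$ and $H(u_0)\le1$, the solution is global.*

**(C) Supercritical data.** *Let $\sigma=1$, $1\le E_1<E_2<\infty$, and $0<\eta<\min\{1,\sqrt{E_2}-\sqrt{E_1}\}$. There are times $t_j\to0^+$ and solutions $u_j,v_j$ on $[0,t_j]$, with data bounded in $H^1$, such that*
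$$
H(v_j(0))\to E_1,\qquad H(u_j(0))\to E_2,\qquad \|u_j(0)-v_j(0)\|_{H^1}\to0,
$$
*but*
$$
\liminf_{j\to\infty}\|\nabla(u_j-v_j)(t_j)\|_2\ge\eta.
$$

### Previous results

Nakamura and Ozawa [NO] treated small data. The trichotomy is due to Colliander, Ibrahim, Majdoub and Masmoudi [CIMM]. Part (A) contains their Theorem 1.10, which assumes $\|\nabla u_0\|_2<1$. Parts (A) and (B) give their Theorems 1.13 and 1.14. Part (C), with $E_1=4$, $E_2=9$ and $\eta=1/2$, gives their Theorem 1.18.

Their local theory interpolates between the Moser–Trudinger inequality [M, AT] and the sharp logarithmic inequality of [IMM1], both quoted. Azzam [Az] streamlined it through a family of spacetime estimates built on the same two kinds of inequality. Local existence without a size restriction is not new either: see [IMM2] for waves and [CIMM, Remark 1.11].

The instability proof in [CIMM] adapts the small-dispersion method of [CCT]. It smooths and rescales Moser's functions, solves the zero-dispersion ODE, and estimates three derivatives of its solution. It then controls the error by semiclassical Strichartz estimates and two Gronwall arguments. I know of no other proof.

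The authors state that their data have unbounded Hamiltonians and that they could not treat slightly supercritical data [CIMM, Remark 1.19]. This case is also recorded as open in [Az]. For the Klein–Gordon equation it is known, through finite speed of propagation [IMM2].

### What is new

1. **A different proof of instability.** This is the main simplification. Two data close in $H^1$ can have different potential energies. The free flow disperses both, so a solution that stayed near its free evolution would lose its potential energy. Conservation of $H$ therefore forces one solution away from the free flow, while the local theory keeps the other close to it.

2. **Instability at every supercritical level.** Taking $1<E_1<E_2<1+\varepsilon$ in (C) settles the slightly supercritical case. To my knowledge this result is new. As for the Klein–Gordon equation, the separation obtained depends on $\varepsilon$.

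3. **A shorter local theory.** The contraction needs only an $L^\infty_x$ bound, with no interpolation against the Moser–Trudinger inequality. Both exponential inequalities used in the paper are proved together in Lemma 1. They require control only of the high-frequency part of the gradient. This makes unconditional uniqueness immediate and supplies the continuation criterion needed in (C).

The short passage from (A) to (B) retains the local mass argument of [CIMM], which goes back to Nakanishi [N]. Its proof is included.

### Standard tools

We use the embeddings $H^1\subset L^4$ and $W^{1,4}\subset C^{1/2}$, with Morrey's inequality
$$
|u(x)-u(y)|\le C|x-y|^{1/2}\|\nabla u\|_4.
$$
For the free flow we use the kernel bound and Strichartz's estimate [S]:
$$
\|e^{it\Delta}\phi\|_\infty\le\frac{\|\phi\|_1}{4\pi|t|},\qquad
\|e^{it\Delta}\phi\|_{L^4(\mathbb R\times\mathbb R^2)}\le C\|\phi\|_2. \tag{2}
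$$
For a compact interval $I$, let $X(I)=C(I;H^1)\cap L^4(I;W^{1,4})$, with the sum of the two norms. Duhamel's formula, (2) and Minkowski's inequality give, for $t_0\in I$,
$$
\|u\|_{X(I)}\le C_0\big(\|u(t_0)\|_{H^1}+\|(i\partial_t+\Delta)u\|_{L^1(I;H^1)}\big). \tag{3}
$$
The Fourier transform is unitary, $(g,h)=\operatorname{Re}\int g\bar h$, and $Df$ is the derivative of $f$ as a map of $\mathbb R^2$.

## 2. The nonlinear estimates

For $N\ge1$ and $a,B>0$, put
$$
[u]_N=\Big(\int_{|\xi|>N}|\xi|^2|\hat u|^2\,d\xi\Big)^{1/2},\qquad
\mathcal D(a,B,N)=\{u:\ [u]_N\le a,\ \|u\|_{H^1}\le B\}.
$$
The seminorm $[u]_N$ is at most $\|\nabla u\|_2$ and is invariant under $e^{it\Delta}$. The sets $\mathcal D(a,B,N)$ are convex. As $N\to\infty$, $[u]_N\to0$ uniformly on compact subsets of $H^1$. Hence, **for every $a>0$, each compact subset of $H^1$ lies in some $\mathcal D(a,B,N)$.**

The next proof uses the frequency splitting of Brezis and Gallouët [BG]. Letting the cutoff depend on the height is the device of Chemin and Xu [CX]; see [ANN] for its use in Moser–Trudinger inequalities, following Rumin.

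**Lemma 1.** *Let $0<\beta<4\pi/a^2$. There is $C=C(\beta,a,B,N)$ such that every $u\in\mathcal D(a,B,N)$ satisfies*
$$
e^{\beta\|u\|_\infty^2}\le C\big(1+\|\nabla u\|_4^4\big), \tag{4}
$$
$$
\int\big(e^{\beta|u|^2}-1\big)\,dx\le C. \tag{5}
$$

*Proof.* Fix a smooth $\psi$ supported in the unit disc, with $0\le\psi\le1$ and $\psi(0)=1$. Let $S_K$ be the Fourier multiplier $\psi(\xi/K)$. Its kernel is $K^2\rho(Kx)$, where $\rho$ is a Schwartz function of integral $1$. Morrey's inequality and Plancherel's theorem give
$$
\|u-S_Ku\|_\infty\le CK^{-1/2}\|\nabla u\|_4,\qquad \|u-S_Ku\|_2\le CBK^{-1}.
$$
Given $\lambda\ge0$, take $K=e^{2\pi\lambda^2/a^2}$. Apply Cauchy–Schwarz separately on $|\xi|\le N$ and $|\xi|>N$ to get
$$
\|S_Ku\|_\infty\le\frac1{2\pi}\int_{|\xi|\le K}|\hat u|\,d\xi
\le NB+\frac a{2\pi}\Big(\int_{1\le|\xi|\le K}\frac{d\xi}{|\xi|^2}\Big)^{1/2}=NB+\lambda.
$$

For (4), we may assume $\nabla u\in L^4$. Choose $\lambda$ so that $K^2=1+\|\nabla u\|_4^4$. Then $\|u\|_\infty\le\lambda+C$. Since $\beta<4\pi/a^2$, we have $e^{\beta(\lambda+C)^2}\le C'e^{4\pi\lambda^2/a^2}=C'K^2$, as required.

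For (5), Chebyshev's inequality gives, for every $\lambda\ge0$,
$$
\big|\{|u|>NB+1+\lambda\}\big|\le\|u-S_Ku\|_2^2\le Ce^{-4\pi\lambda^2/a^2}.
$$
By the layer-cake formula, this bounds the integral over $\{|u|>NB+1\}$. On the complement, the integrand is at most $C|u|^2$. ∎

We estimate differences of $f$ through the identity
$$
f(u)-f(v)=\int_0^1Df(u_\theta)(u-v)\,d\theta,\qquad u_\theta=v+\theta(u-v). \tag{6}
$$
Since $|Df(z)|\le C|z|^2e^{4\pi|z|^2}$, we have $|Df(z)|^4\le C(e^{17\pi|z|^2}-1)$. A compact set $\mathcal K\subset H^1$ lies in some $\mathcal D(1/3,B,N)$. Thus (5), (6) and Hölder's inequality give
$$
\|f(u)-f(v)\|_2\le C_{\mathcal K}\|u-v\|_4\qquad(u,v\in\mathcal K). \tag{7}
$$
In particular, $f:H^1\to L^2$ is continuous. Since $\nabla G=2f$, the functional $P$ is $C^1$ on $H^1$, with $P'(u)h=2(f(u),h)$. It also follows that every solution belongs to $C^1(I;H^{-1})$ and satisfies Duhamel's formula.

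**Lemma 2.** *Let $a<1$ and $|I|\le1$. Suppose that $u,v\in X(I)$ have norms at most $B$, and that $[u(t)]_N,[v(t)]_N\le a$ on $I$. Then*
$$
\|f(u)-f(v)\|_{L^1(I;H^1)}\le C|I|^\kappa\|u-v\|_{X(I)},
$$
*where $C,\kappa>0$ depend only on $a,B,N$.*

*Proof.* Because $a<1$, we can choose $\beta>4\pi$ and $p>1$ with $p\beta<4\pi/a^2$. Put $w=u-v$. We have $|Df(z)|+|D^2f(z)|\le Ce^{\beta|z|^2}$, so the chain rule gives, for almost every $t$,
$$
\|Df(u_\theta)w\|_{H^1}\le Ce^{\beta\|u_\theta\|_\infty^2}\big(\|w\|_{H^1}+B\|w\|_\infty\big).
$$
The function $u_\theta$ satisfies the same hypotheses as $u$ and $v$. By (4) with exponent $p\beta$, the exponential factor is bounded in $L^p(I)$, uniformly in $\theta$.

If $w\neq0$, apply (4) also to $w(t)/\|w\|_{X(I)}\in\mathcal D(1,1,1)$, with exponent $1$. Integration in time gives
$$
\|w\|_{L^q(I;L^\infty)}\le C_q\|w\|_{X(I)}\qquad(1\le q<\infty).
$$
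Choose $q$ so that $\kappa=1-1/p-1/q>0$. Hölder's inequality in time and (6) finish the proof. ∎

## 3. Proof of (A)

**Proposition 3.** *Let $a<1$. There are $T,C,\kappa>0$, depending only on $a,B,N$, such that every $u_0\in\mathcal D(a,B,N)$ has a solution $u\in X([-T,T])$. The map $u_0\mapsto u$ is Lipschitz, and*
$$
\|u(t)-e^{it\Delta}u_0\|_{H^1}\le C|t|^\kappa\qquad(|t|\le T). \tag{8}
$$

*Proof.* Let $\delta=(1-a)/2$ and $T\le1/2$. Consider the closed ball of radius $\delta$ about $e^{it\Delta}u_0$ in $X([-T,T])$. Its elements, and the zero function, satisfy the hypotheses of Lemma 2 with parameters $(a+\delta,\,C_0B+1,\,N)$. By (3) and that lemma,
$$
u\longmapsto e^{it\Delta}u_0-i\sigma\int_0^te^{i(t-s)\Delta}f(u(s))\,ds
$$
maps the ball into itself and is a contraction, once $T$ is small. The same estimates, applied to the solutions with data $u_0$ and $v_0$, give
$$
\|u-v\|_X\le C_0\|u_0-v_0\|_{H^1}+\tfrac12\|u-v\|_X.
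$$
Applied between times $0$ and $t$, with $v=0$ in Lemma 2, they give (8). ∎

Every $u_0\in H^1$ lies in some $\mathcal D(1/2,B,N)$, so it has a local solution. Taking $N=1$ gives the uniform statement in (A).

**Uniqueness.** Let $u,v$ be solutions on a compact interval $I$, with $u(t_0)=v(t_0)$. Their ranges are compact in $H^1$. By (2) and (7), on any subinterval $J$ containing $t_0$,
$$
\|u-v\|_{L^4(J;L^4)}\le C\|f(u)-f(v)\|_{L^1(J;L^2)}\le C'|J|^{3/4}\|u-v\|_{L^4(J;L^4)}.
$$
These norms are finite, and $C'$ is independent of $J$. So $u=v$ on $J$ when $|J|$ is small, and on $I$ by iteration.

Thus there is a unique maximal solution. By Proposition 3, it belongs to $X(I)$ for every compact $I$ in its lifespan. The set $u(I)$ has an $H^1$-neighbourhood of radius $1/4$ inside a single $\mathcal D(1/2,B,N)$. Finitely many applications of Proposition 3 therefore give Lipschitz dependence on $I$ near $u_0$.

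The proposition also gives the following criterion.

> **Continuation criterion.** Let $0<\tau<\infty$. If $u(t)$ stays in a fixed $\mathcal D(a,B,N)$ with $a<1$ for $0\le t<\min\{\tau,T^*\}$, then $T^*>\tau$.

**Mass.** Let $\chi$ be real, bounded and Lipschitz. Since $u\in C(I;H^1)\cap C^1(I;H^{-1})$, we may pair $\partial_tu$ with $\chi^2u$. This gives
$$
\frac d{dt}\|\chi u\|_2^2=4\operatorname{Im}\int\chi\,\bar u\,\nabla\chi\cdot\nabla u\,dx. \tag{9}
$$
Taking $\chi=1$ proves conservation of mass.

**Hamiltonian.** Work on a compact $I$ with $|I|\le1$, and choose $N$ with $[u(t)]_N\le1/2$ on $I$. Put $u_K=S_Ku\in C^1(I;H^2)$. From
$$
i\partial_tu_K=-\Delta u_K+\sigma S_Kf(u),\qquad (i\partial_tu_K,\partial_tu_K)=0,
$$
we obtain
$$
\frac d{dt}H(u_K)=2\sigma\big(f(u_K)-S_Kf(u),\,\partial_tu_K\big).
$$
As $K\to\infty$, $u_K\to u$ in $X(I)$, and $[u_K(t)]_N\le1/2$. By Lemma 2, both $f(u_K)$ and $S_Kf(u)$ tend to $f(u)$ in $L^1(I;H^1)$. Meanwhile $\partial_tu_K$ is bounded in $L^\infty(I;H^{-1})$. The right side therefore tends to zero in $L^1(I)$. Since $H$ is continuous on $H^1$, $H(u)$ is constant. This proves (A). ∎

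## 4. Proof of (B)

From now on $\sigma=1$, so the conservation laws bound the $H^1$ norm of every solution.

Let $H(u_0)\le1$. We may assume $u_0\ne0$. Since $G(z)\ge2\pi|z|^4$,
$$
\|\nabla u(t)\|_2^2+2\pi\|u(t)\|_4^4\le1. \tag{10}
$$
Fix $0<\tau<\infty$ and put $\chi(x)=(1-|x|/R)_+$. If $R$ is large enough, Hölder's inequality and (9) give, for all $0\le t<\min\{\tau,T^*\}$,
$$
\|\chi\|_4^2\,\|u(t)\|_4^2\ge\|\chi u(t)\|_2^2\ge\|\chi u_0\|_2^2-\frac{4\tau\|u_0\|_2}{R}\ge\frac12\|u_0\|_2^2.
$$
By (10), $\|\nabla u(t)\|_2$ is bounded on this interval by some $a<1$. The continuation criterion gives $T^*>\tau$. Hence $T^*=\infty$, and the symmetry $u(t)\mapsto\bar u(-t)$ gives $T_*=\infty$. ∎

## 5. Proof of (C)

**Lemma 4.** *Suppose $h_j=z_j+w_j\to0$ in $L^2$, where $\|z_j\|_\infty\le1$, the $w_j$ are bounded in $L^2$, and $\|\nabla w_j\|_2\le\eta<1$. Then $P(h_j)\to0$.*

*Proof.* Choose $\beta>4\pi$ with $\beta\eta^2<4\pi$. Since $|w_j|\ge|h_j|-1$, for every $\varepsilon>0$ we have the pointwise bound
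$$
G(h_j)\le C_\varepsilon|h_j|^2+\varepsilon\big(e^{\beta|w_j|^2}-1\big).
$$
Indeed, the second term suffices where $|h_j|$ exceeds a constant depending on $\varepsilon$, and the first suffices elsewhere. By (5), $\limsup P(h_j)\le C\varepsilon$. ∎

### Step 1. Two building blocks

Moser's functions [M] are
$$
m_k(x)=\frac1{\sqrt{\pi k}}\min\Big\{\frac k2,\ \log_+\frac1{|x|}\Big\}.
$$
They are supported in the closed unit disc and satisfy
$$
\|\nabla m_k\|_2=1,\qquad \|m_k\|_1+\|m_k\|_2\le Ck^{-1/2}.
$$
For fixed $0<\lambda<1$, Lemma 4 gives $P(\lambda m_k)\to0$. On the other hand, $4\pi m_k^2=k$ on a disc of area $\pi e^{-k}$. So for fixed $\lambda>1$,
$$
P(\lambda m_k)\ge\tfrac14e^{-k}\big(e^{\lambda^2k}-1-\lambda^2k\big)\to\infty.
$$
For each $k$, the function $\lambda\mapsto P(\lambda m_k)$ increases continuously from $0$ to $\infty$. Hence there are $\lambda_k>0$ with
$$
P(\lambda_km_k)=E_2-E_1,\qquad \lambda_k\to1. \tag{11}
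$$

The second building block serves only to raise both Hamiltonians by $E_1-1$. Fix $b\in C_c^\infty(\{|x|>1\})$ with $\|b\|_2^2=E_1-1$, and put $\phi_j=j^{-1}e^{ijx_1}b$. Since $\|\hat\phi_j\|_1=\|\hat b\|_1/j$, we have
$$
\|\nabla\phi_j\|_2^2\to E_1-1,\qquad
\|\phi_j\|_2+P(\phi_j)+\sup_t\|e^{it\Delta}\phi_j\|_\infty\to0. \tag{12}
$$

### Step 2. A solution that follows the free flow

Fix $j\ge2$ and choose $N_j$ with $[\phi_j]_{N_j}\le1/(2j)$. All the functions $\phi_j+(1-1/j)m_k$, $k\ge1$, lie in a single set $\mathcal D(1-1/(2j),B,N_j)$. Proposition 3 therefore applies to them with constants independent of $k$.

Since $\|m_k\|_1\to0$, we can use (8) to choose $k=k(j)\ge j$ so large that the following holds. With
$$
\tau_j=\|m_k\|_1,\qquad v_j(0)=\phi_j+(1-1/j)m_k,
$$
the solution $v_j$ exists on $[0,\tau_j]$, and
$$
\sup_{0\le t\le\tau_j}\|v_j(t)-e^{it\Delta}v_j(0)\|_{H^1}\le\frac1j,\qquad P\big((1-1/j)m_k\big)\le\frac1j. \tag{13}
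$$
For this same $k$, let $u_j$ be the maximal solution with
$$
u_j(0)=\phi_j+\lambda_km_k.
$$
Then $\tau_j\to0$, both sequences of data are bounded in $H^1$, and $\|u_j(0)-v_j(0)\|_{H^1}\to0$. The supports of $\phi_j$ and $m_k$ are disjoint, so (11)–(13) give $H(v_j(0))\to E_1$ and
$$
\|u_j(0)\|_2\to0,\qquad \|\nabla u_j(0)\|_2^2\to E_1,\qquad H(u_j(0))\to E_2. \tag{14}
$$

### Step 3. The other solution leaves the free flow

Write $z_j(t)=e^{it\Delta}u_j(0)$ and $w_j=u_j-z_j$. We claim that, for all large $j$, there is $t_j\in(0,\tau_j]$ in the lifespan of $u_j$ with
$$
\|\nabla w_j(t_j)\|_2>\eta. \tag{15}
$$

Suppose this fails along a subsequence. For each such $j$, choose $N$ with $[u_j(0)]_N<1-\eta$. At all times in $[0,\tau_j]$ at which $u_j$ exists,
$$
[u_j(t)]_N\le[u_j(0)]_N+\eta<1.
$$
By the continuation criterion, $u_j$ exists at time $\tau_j$. In particular, $\|\nabla w_j(\tau_j)\|_2\le\eta$.

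At that time the free solution has dispersed. By (2), (12) and the choice of $\tau_j$,
$$
\|z_j(\tau_j)\|_\infty\le\frac{\lambda_{k(j)}}{4\pi}+o(1)\le1
$$
for large $j$. By conservation of mass and (14), both $u_j(\tau_j)$ and $w_j(\tau_j)$ tend to zero in $L^2$. Lemma 4 now gives $P(u_j(\tau_j))\to0$. Conservation of $H$ and (14) then imply
$$
\sqrt{E_2}=\lim\|\nabla u_j(\tau_j)\|_2\le\lim\|\nabla z_j(\tau_j)\|_2+\eta=\sqrt{E_1}+\eta.
$$
This contradicts the choice of $\eta$ and proves (15).

Finally, (13), (15) and the triangle inequality give
$$
\|\nabla(u_j-v_j)(t_j)\|_2\ge\eta-\|u_j(0)-v_j(0)\|_{H^1}-\frac1j=\eta-o(1).
$$
This proves (C) and completes the proof of the theorem. ∎

## 6. A remark on higher regularity

Lemma 1 also gives persistence of $H^s$ regularity for $s>1$, stated in [CIMM, Theorem 1.16]. Apply the standard product estimate
$$
\|gh\|_{H^s}\le C_s\big(\|g\|_\infty\|h\|_{H^s}+\|h\|_\infty\|g\|_{H^s}\big)
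$$
to the power series of $f$. It shows that $f$ is Lipschitz on bounded subsets of $H^s$, and that
$$
\|f(u)\|_{H^s}\le e^{\beta_s\|u\|_\infty^2}\|u\|_{H^s}
$$
for some $\beta_s>0$. Data in $H^s$ therefore have a local $H^s$ solution, which agrees with the $H^1$ solution by uniqueness.

On a compact subinterval of the $H^1$ lifespan, (4) applies with arbitrarily small $a$. Hence $e^{\beta_s\|u(t)\|_\infty^2}$ is integrable there. Gronwall's inequality bounds the $H^s$ norm, so the solution stays in $H^s$ throughout its lifespan.

## References

[AT] S. Adachi, K. Tanaka, *Trudinger type inequalities in $\mathbb R^N$ and their best exponents*, Proc. Amer. Math. Soc. 128 (2000), 2051–2057.

[ANN] R. Arora, P. T. Nam, P.-T. Nguyen, *Semiclassical Moser–Trudinger inequalities*, arXiv:2305.01456.

[Az] A. A. Azzam, *Scattering for the two-dimensional NLS with (full) exponential nonlinearity*, arXiv:1511.03386.

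[BG] H. Brezis, T. Gallouët, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. 4 (1980), 677–681.

[CCT] M. Christ, J. Colliander, T. Tao, *Ill-posedness for nonlinear Schrödinger and wave equations*, arXiv:math/0311048.

[CIMM] J. Colliander, S. Ibrahim, M. Majdoub, N. Masmoudi, *Energy critical NLS in two space dimensions*, J. Hyperbolic Differ. Equ. 6 (2009), 549–575. Numbering follows arXiv:0806.2979.

[CX] J.-Y. Chemin, C.-J. Xu, *Inclusions de Sobolev en calcul de Weyl–Hörmander et champs de vecteurs sous-elliptiques*, Ann. Sci. École Norm. Sup. 30 (1997), 719–751.

[IMM1] S. Ibrahim, M. Majdoub, N. Masmoudi, *Double logarithmic inequality with a sharp constant*, Proc. Amer. Math. Soc. 135 (2007), 87–97.

[IMM2] S. Ibrahim, M. Majdoub, N. Masmoudi, *Well- and ill-posedness issues for energy supercritical waves*, Anal. PDE 4 (2011), no. 2; arXiv:0906.3092.

[M] J. Moser, *A sharp form of an inequality by N. Trudinger*, Indiana Univ. Math. J. 20 (1971), 1077–1092.

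[N] K. Nakanishi, *Energy scattering for nonlinear Klein–Gordon and Schrödinger equations in spatial dimensions 1 and 2*, J. Funct. Anal. 169 (1999), 201–225.

[NO] M. Nakamura, T. Ozawa, *Nonlinear Schrödinger equations in the Sobolev space of critical order*, J. Funct. Anal. 155 (1998), 364–380.

[S] R. S. Strichartz, *Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations*, Duke Math. J. 44 (1977), 705–714.
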